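\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title[Proper actions whose quotient is an orbifold]{Classification of proper actions\\ whose quotient is an orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon and Kuroki classified locally standard torus actions by their quotient, a labelling, and a Chern class. We extend their theorem to all smooth proper actions of Lie groups whose quotient is diffeomorphic to an orbifold. This covers all actions whose quotient is a manifold-with-corners, all polar actions, and all actions of cohomogeneity at most two. We also prove that a diffeomorphism between such quotients lifts to an equivariant diffeomorphism as soon as it lifts to an equivariant homeomorphism. Without the orbifold hypothesis this is false, already in cohomogeneity three.
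\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper classifies, up to equivariant diffeomorphism, the smooth proper actions of a Lie group $G$ whose quotient is an orbifold. The present section describes the results informally; Section~\ref{sec:defs} makes them precise.

Karshon and Kuroki \cite[Theorem 1.1]{KK} classified locally standard actions of a torus $T$ by triples $(Q,\hat\lambda,c)$, where $Q$ is a manifold-with-corners, $\hat\lambda$ is a unimodular labelling, and $c\in H^2(Q;\mathfrak t_\Z)$. We allow any Lie group, and we ask only that the quotient $M/G$, with the smooth functions that it inherits from $M$, be diffeomorphic to an orbifold. Manifolds-with-corners are orbifolds, because $\R_{\ge0}^n$ is diffeomorphic to $\R^n/\{\pm1\}^n$. We show in Proposition~\ref{p:orbifold} that our hypothesis holds exactly when all slice representations are polar.

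Let $K$ be a principal stabilizer, and put $W=N_G(K)/K$. The action has three invariants.
\begin{itemize}
\item The orbifold $Q=M/G$.
\item A \emph{polar labelling} $\lambda$. At each point it records, up to simultaneous conjugation, a homomorphism from the local orbifold group to $W$ and the stabilizers over the mirrors through the point.
\item A \emph{characteristic class} $c\in H^1(Q;\lambda)$. The principal $W$-bundle over the regular part of $Q$ extends canonically over the orbifold $Q$, and $c$ is the topological isomorphism class of this extension, decorated by stabilizers.
\end{itemize}

\begin{theorem}\label{t:main0}
Among smooth proper $G$-actions whose quotients are orbifolds, the following hold.
\begin{itemize}
\item An equivariant diffeomorphism induces a diffeomorphism of the quotients that matches the polar labellings and the characteristic classes.
\item Any diffeomorphism of the quotients that matches these invariants is induced by an equivariant diffeomorphism.
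\item Every orbifold $Q$, with any polar labelling $\lambda$ and any $c\in H^1(Q;\lambda)$, is realized by an action.
\end{itemize}
\end{theorem}

\begin{proof}[Location of the proof]
This is Theorem~\ref{t:main}. Section~\ref{sec:modulo} reduces it to Proposition~\ref{p:smoothing}, which is proved in Section~\ref{sec:smoothing}.
\end{proof}

When the facets of $Q$ are labelled by subgroups, $H^1(Q;\lambda)$ is a set of homotopy classes of maps $Q\to BW$ with boundary conditions (Proposition~\ref{p:homotopy}). For a torus the boundary conditions are vacuous, and one recovers the theorem of \cite{KK}.

One would like to drop the orbifold hypothesis altogether, and to classify all actions by the smooth quotient together with topological data over it. The next theorem shows that this is impossible, and it identifies the first cohomogeneity where it fails.

\begin{theorem}\label{t:top0}
Consider smooth proper $G$-actions on $M$ and $M'$, and a diffeomorphism $\psi\colon M/G\to M'/G$ that lifts to an equivariant homeomorphism.
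\begin{itemize}
\item If the quotients are orbifolds, in particular if the cohomogeneity is at most two, then $\psi$ lifts to an equivariant diffeomorphism.
\item For $G=\SO(3)\times\{\pm1\}$ there are examples, on closed manifolds and of cohomogeneity three, where it does not.
\end{itemize}
\end{theorem}

\begin{proof}[Location of the proof]
See Theorem~\ref{t:top}, Section~\ref{ss:low}, and Proposition~\ref{p:counter}.
\end{proof}

The plan of passing from $M$ to a principal bundle over all of $Q$, and back, comes from \cite{KK}. That bundle is close to Lytchak's resolution \cite{Ly}. The idea of encoding a polar slice by its stabilizers comes from Grove and Ziller \cite{GZ}. In the non-abelian case a smooth automorphism of the bundle need not act smoothly on $M$, so we replace the equivalence of categories of \cite{KK} by a smoothing theorem. Section~\ref{sec:lit} says more about earlier work.

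Section~\ref{sec:examples} contains examples, and Section~\ref{sec:defs} contains the statements. Sections \ref{sec:polar}--\ref{sec:models} study the local models, and Section~\ref{sec:invariants} constructs the invariants. Sections \ref{sec:modulo}--\ref{sec:smoothing} prove the classification. Section~\ref{sec:counter} gives the counterexample.

\section{Examples}\label{sec:examples}

\subsection{Cohomogeneity at most two}\label{ss:low}
Let a compact group $H$ act orthogonally on $V$ with cohomogeneity at most two. The normal space $\Sigma$ to a principal orbit at $v\ne0$ contains $v$ and meets every orbit. For $X\in\fh$, the skew form $\langle X\xi,\eta\rangle$ on $\Sigma$ vanishes when $\xi=v$. Since $\dim\Sigma\le2$, it vanishes identically, and $V$ is polar. So Theorem~\ref{t:main0} applies to all proper actions of cohomogeneity at most two.

\subsection{Labellings by subgroups}\label{ss:subgroups}
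Let $Q$ be an orbifold whose local groups are generated by reflections, so that $Q$ is locally a chamber. Its \emph{facets} are the closures of the components of the set where the local group has order two. Assume that distinct walls through a point lie in distinct facets. Suppose that each facet $F$ is given a subgroup $H_F\supset K$, such that for each $q$ the groups $H_F$ with $q\in F$ are the stabilizers of the walls of a chamber in a polar datum (Definition~\ref{d:datum}). This defines a polar labelling $\lambda$. Put
\[A_F=\bigl(N_G(K)\cap N_G(H_F)\bigr)/K\ \subset\ W.\]
We use Milnor's classifying spaces, so that $BA_F\subset BW$.

\begin{proposition}\label{p:homotopy}
$H^1(Q;\lambda)$ is the set of homotopy classes of maps $Q\to BW$, where maps and homotopies are required to send each facet $F$ into $BA_F$.
\end{proposition}

The proof is in Section~\ref{sec:invariants}. Here are three cases, all with $K=1$ and with $Q$ a manifold-with-corners.
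\begin{enumerate}
\item Let $G=T$ be a torus, and let the $H_F$ be the circles of a unimodular labelling. The actions with this labelling are locally standard. All $A_F$ equal $T$, so $H^1(Q;\lambda)=H^2(Q;\mathfrak t_\Z)$. Over the interior of $Q$ our bundle is the free part of $M$, so $c$ is the Chern class of \cite{KK}. Theorem~\ref{t:main0} becomes \cite[Theorem 1.1]{KK}.
\item Let $G=\Sp(1)^n$, and label facets by factors of $G$, with distinct labels on facets that meet. The actions are classified by principal $G$-bundles over $Q$. If $\dim Q\le4$, they are classified by $H^4(Q;\Z^n)$.
\item Let $G=\Sp(1)^2$ and $Q=D^4\times[0,1]$. Label the top and the bottom by $\Sp(1)\times1$, and label the side by the diagonal. The model at the corners is $(a,b)(x,y)=(axb^{-1},by)$ on $\mathbb H^2$. Only the side imposes a condition, with $A=\{(a,\pm a)\}$. Since $\pi_0(A)$ is represented by central elements,
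\[H^1(Q;\lambda)=\pi_4(BG,BA)=\pi_3(G/A)=\pi_3(\SO(3))=\Z.\]
The principal orbit bundles of all these actions are trivial. So, unlike for tori, the principal orbit bundle does not determine the class.
\end{enumerate}

\section{Definitions and statements}\label{sec:defs}

Fix a Lie group $G$ and a compact subgroup $K$, and put $W=N_G(K)/K$. A \textbf{$G$-manifold} is a manifold $M$ with a smooth proper $G$-action whose principal stabilizers are conjugate to $K$. When $M/G$ is connected, the last condition holds for some $K$. The group $W$ acts on $M^K$, and it acts by conjugation on the subgroups of $G$ that contain $K$.

We regard a quotient as a differential space: a function on it is smooth if its pullback is smooth. A \textbf{$G$-manifold over $Q$} comes with a map $\pi\colon M\to Q$ that induces a diffeomorphism $M/G\to Q$. A \textbf{map over $Q$} is a continuous equivariant map that induces the identity on $Q$.

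\begin{remark}\label{r:homeo}
If some map $M\to M'$ over $Q$ is a homeomorphism, then all of them are. Such a map is bijective on each orbit, because a compact Lie group is not isomorphic to a proper closed subgroup of itself. It is a proper map because $G$ acts properly on $M'$.
\end{remark}

Let $\Sigma$ be a Euclidean space, $\Pi\subset\mathrm O(\Sigma)$ a finite group, and $U$ an open ball about $0$. A \textbf{chart} on $Q$ is a map $\varphi\colon U\to Q$ that induces a diffeomorphism from $U/\Pi$ onto an open subset. An \textbf{orbifold} is a Hausdorff second countable differential space that is covered by charts of a fixed dimension. A \textbf{transition} is a germ of a diffeomorphism between domains of charts that commutes with their maps to $Q$. By a theorem of Strub \cite{St} (see also \cite{S09}), a germ of a diffeomorphism $(\Sigma/\Pi,0)\to(\Sigma'/\Pi',0)$ lifts to a germ of a diffeomorphism $\Sigma\to\Sigma'$. So any two points with the same image in $Q$ are related by a transition, and we have the usual notion of an effective orbifold, with mirrors allowed.

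An orthogonal representation $V$ of a compact Lie group $H$ is \textbf{polar} if it has a \textbf{section}, that is, a subspace that meets every orbit, always orthogonally.

\begin{definition}\label{d:datum}
Let $d$ consist of a homomorphism $\rho\colon\Pi\to W$ and a subgroup $H_s\subset G$ for each reflection $s\in\Pi$. We call $d$ a \textbf{polar datum} on $(\Sigma,\Pi)$ if it has a \textbf{realization}: a compact group $K\subset H\subset G$ and a polar representation $V$ of $H$ with section $\Sigma$, such that
\begin{itemize}
\item $K$ is the pointwise stabilizer of $\Sigma$, and $N_H(\Sigma)/K=\rho(\Pi)$;
\item $\rho(\gamma)$ acts on $\Sigma$ as $\gamma$;
\item $H_s$ is the pointwise stabilizer of the mirror $\Sigma^s$.
\end{itemize}
\end{definition}

The group $W$ acts on polar data by conjugation. For $x\in\Sigma$, restriction to the stabilizer $\Pi_x$ gives a polar datum $d|_x$. The stabilizer $H_x$ depends only on $d|_x$. Both facts are recalled in Section~\ref{sec:polar}.

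\begin{definition}
A \textbf{polar labelling} $\lambda$ on $Q$ assigns to each point $x$ in the domain of each chart a $W$-orbit $\lambda(x)$ of polar data on $(\Sigma,\Pi_x)$. We require that the derivatives of transitions preserve $\lambda$, and that $d\in\lambda(0)$ imply $d|_x\in\lambda(x)$ for $x$ near $0$.
\end{definition}

A principal $W$-bundle $P$ over $Q$ consists of a topological principal $W$-bundle over the domain of each chart, with a continuous action of the transitions by bundle maps. A \textbf{decoration} attaches to each $p\in P$ a subgroup $H_p\supset K$ of $G$, invariantly under transitions and with $H_{wp}=wH_pw^{-1}$. A polar datum $d$ gives the model
\[P_d=\Sigma\times W,\qquad \gamma\cdot(x,w)=(\gamma x,\,w\rho(\gamma)^{-1}),\qquad H_{(x,w)}=wH_xw^{-1}.\]

\begin{definition}
A \textbf{$\lambda$-bundle} is a decorated principal $W$-bundle over $Q$ that, in each chart, is isomorphic near $0$ to $P_d$ with $d\in\lambda(0)$. We write $H^1(Q;\lambda)$ for the set of isomorphism classes of $\lambda$-bundles.
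\end{definition}

Let $M$ be a $G$-manifold over an orbifold $Q$. A \textbf{lift} of a chart $\varphi$ is a smooth map $\sigma$ from an open subset of its domain to $M^K$ such that $\pi\circ\sigma=\varphi$.

\begin{lemma}\label{l:invariants}
Lifts exist near every point, and two lifts with the same domain differ by a unique smooth map to $W$. They are therefore the smooth local sections of a principal $W$-bundle $P_M$ over $Q$. Decorate the value of the section $\sigma$ at $x$ by the stabilizer of the point $\sigma(x)\in M$. Then $P_M$ is a $\lambda_M$-bundle for a unique polar labelling $\lambda_M$.
\end{lemma}

We prove this in Section~\ref{sec:invariants}. The \textbf{characteristic class} of $M$ is $c_M=[P_M]\in H^1(Q;\lambda_M)$.

\begin{theorem}\label{t:main}
Let $M$ and $M'$ be $G$-manifolds whose quotients are orbifolds.
\begin{enumerate}
\item An equivariant diffeomorphism $M\to M'$ induces a diffeomorphism $\psi\colon M/G\to M'/G$ with $\psi^*\lambda_{M'}=\lambda_M$ and $\psi^*c_{M'}=c_M$.
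\item Every diffeomorphism $\psi$ with these two properties is induced by an equivariant diffeomorphism.
\item For every orbifold $Q$, polar labelling $\lambda$, and class $c\in H^1(Q;\lambda)$, there is a $G$-manifold over $Q$ with labelling $\lambda$ and class $c$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:top}
Let $Q$ be an orbifold.
\begin{enumerate}
\item Two $G$-manifolds over $Q$ that are homeomorphic over $Q$ are diffeomorphic over $Q$.
\item Let $X$ be a topological $G$-space with an invariant map to $Q$. If $X$ is homeomorphic to a $G$-manifold locally over $Q$, then it is homeomorphic over $Q$ to a $G$-manifold.
\end{enumerate}
\end{theorem}

\section{Polar representations}\label{sec:polar}

Let $V$ be a polar representation of $H$ with section $\Sigma$ and with $K$, $\Pi=N_H(\Sigma)/K$, and $H_s$ as above. A point $x\in\Sigma$ is \emph{regular} if $\Pi_x=1$. We use the following standard facts \cite{Da,PT}; see also \cite[\S1]{GZ}.
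\begin{enumerate}
\item[(P1)] The group $\Pi$ is finite, and $H$-orbits meet $\Sigma$ in $\Pi$-orbits. Restriction gives isomorphisms $\R[V]^H\cong\R[\Sigma]^\Pi$ and $C^\infty(V)^H\cong C^\infty(\Sigma)^\Pi$.
\item[(P2)] The slice representation of $H_x$ at $x\in\Sigma$ is polar, with section $\Sigma$ and group $\Pi_x$. If $x$ is regular, then $H_x=K$.
\item[(P3)] $\Sigma$ is a section for the identity component $H^0$, and $H=H^0N_H(\Sigma)$. The corresponding group $R\subset\Pi$ is generated by the reflections $s$ with $\dim H_s>\dim K$. The orbits of $H^0$ are those of the isotropy representation of a symmetric space. Thus $V=V_0\oplus\dots\oplus V_r$ and $\Sigma=\Sigma_0\oplus\dots\oplus\Sigma_r$, where $V_0=\Sigma_0=\Sigma^R$, the other $\Sigma_i$ are the irreducible summands for $R$, the subspaces $V_i=H^0\Sigma_i$ are irreducible for $i\geq1$, and each $H^0$-orbit is a product of orbits in the $V_i$.
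\item[(P4)] For regular $x$ there is an orthogonal decomposition $V=\Sigma\oplus\bigoplus_sE_s$, with $E_s=\fh_s\cdot x$. Let $V_s$ be the sum of $E_s$ and the normal line to $\Sigma^s$ in $\Sigma$. Then $H_s$ is transitive on the unit sphere of $V_s$, with stabilizer $K$.
\end{enumerate}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item $H_x$ is generated by the preimage of $\Pi_x$ and the groups $H_s$ with $s\in\Pi_x$.
\item $s$ is the only involution in $N_{H_s}(K)/K$.
\item Every $\Pi$-invariant inner product on $\Sigma$ extends to an invariant inner product on $V$ for which $\Sigma$ is a section.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $x=0$ by (P2). Then $\fh$ is spanned by $\fk$ and the $\fh_s$ by (P4), and (P3) applies. For (2), the group acts linearly and freely on the unit sphere of $V_s^K$, so any involution acts as $-1$. For (3), extend the quadratic form by (P1) to an invariant form $\langle Bv,v\rangle$. It is positive definite because $\Sigma$ meets all orbits. Gradients of invariant functions at points of $\Sigma$ lie in $\Sigma$, so $B\Sigma=\Sigma$.
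\end{proof}

Suppose that $\Pi$ is generated by reflections, and let $C$ be a closed chamber. Parts (1) and (2) show that the datum is determined by the groups $H_s$ of the walls of $C$. They also show that for $x\in C$ the group $H_x$ is generated by $K$ and the groups of the walls through $x$.

\begin{lemma}\label{l:sphere}
Let a compact connected group $L$ act orthogonally on $V$ and $V'$, transitively on their unit spheres. Then every equivariant homeomorphism between these spheres extends to a linear isometry.
\end{lemma}

\begin{proof}
We have $\dim V^S=\dim V'^S$ for every closed subgroup $S$ of a maximal torus. Taking $S$ to be the torus and the kernels of its characters, we find that $V$ and $V'$ have the same weights. So we may assume $V=V'$. An equivariant map of the sphere is determined by the image of one vector $v$, and this image lies in $V^{L_v}$. It therefore suffices that $V^{L_v}=\operatorname{End}_L(V)\,v$. This is read off from the list of effective transitive linear actions \cite{MS,Bo}. Both sides have dimension $1$ for $\SO(n)$ and $\Sp(n)\Sp(1)$ and for $G_2$, $\Spin(7)$, $\Spin(9)$; dimension $2$ for $\mathrm U(n)$, $\SU(n)$, $\Sp(n)\mathrm U(1)$; and dimension $4$ for $\Sp(n)$. Here $n\ge3$ for $\SO(n)$ and $\SU(n)$.
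\end{proof}

\begin{lemma}\label{l:normal}
Let $V$ be an irreducible polar representation of a connected group $L$, with groups $K$ and $L_s$ as above. If $N_{L_s}(K)/K$ is infinite, then the identity component of $W_L=N_L(K)/K$ normalizes $L_s$.
\end{lemma}

\begin{proof}
If $\dim\Sigma=1$, then $L_s=L$. Assume that $\dim\Sigma\ge2$ and that $L$ acts effectively.

First let $V$ be the isotropy representation of an irreducible symmetric space. Decompose $\fl=\fk\oplus\bigoplus\fl_\beta$ according to the positive restricted roots. For each root $\alpha$, the group $K$ contains an element that acts on every $\fl_\beta$ by $(-1)^{\langle\beta,\alpha^\vee\rangle}$; see \cite[\S VII.5]{Kn}. So $\fl_\beta^K\ne0$ forces $\langle\beta,\alpha^\vee\rangle$ to be even for all $\alpha$. In an irreducible root system of rank at least two, this happens only for the roots $2e_j$ of $C_n$ and $BC_n$. Hence the Lie algebra of $W_L$ is $\bigoplus_j\fl_{2e_j}^K$, and $\fl_s=\fk\oplus\fl_{e_k}\oplus\fl_{2e_k}$ for some $k$. The summand with $j=k$ lies in $\fl_s$. The others commute with $\fl_s$, since $2e_j\pm e_k$ and $2e_j\pm2e_k$ are not roots. As $L_s=KL_s^0$, the claim follows.

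In general $L$ lies in a group $\hat L$ of the first kind that has the same orbits. It suffices to show that $V^K=V^{\hat K}$. Indeed, then $N_{L_s}(K)/K$ and $N_{\hat L_s}(\hat K)/\hat K$ both have dimension $\dim E_s^K$. Also $W_L^0x=W_{\hat L}^0x$ for regular $x$, since both are the component of $x$ in $Lx\cap V^K$. So each $w\in W_L^0$ agrees on $\Sigma$ with some $\hat w\in W_{\hat L}^0$, and
\[wL_sw^{-1}=L\cap\hat w\hat L_s\hat w^{-1}=L_s.\]

Eschenburg and Heintze \cite{EH} list the cases with $L\ne\hat L$. Three of them are complex:
\begin{itemize}
\item $\SU(p)\times\SU(q)$ on $\C^p\otimes\C^q$ with $2\le p<q$, where $\Sigma$ is spanned by the $e_j\otimes f_j$;
\item $\SU(2n+1)$ on $\Lambda^2\C^{2n+1}$, where $\Sigma$ is spanned by the $e_{2j-1}\wedge e_{2j}$;
\item $\Spin(10)$ on $\Lambda^{\mathrm{even}}\C^5$, where $\Sigma$ is spanned by $1$ and $e_1\wedge\dots\wedge e_4$.
\end{itemize}
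Here $K$ contains, respectively, the group of pairs $(t,t^{-1}\oplus1)$ with $t\in\SU(p)$ diagonal, the group $\SU(2)^n$, and the group $\SU(4)$. The fixed space of this subgroup is the complex span of $\Sigma$, which $\hat K$ also fixes.

The other three are $\SO(p)\times L'$ on $\R^p\otimes\R^q$, where $(p,q,L')$ is $(2,7,G_2)$, $(2,8,\Spin(7))$, or $(3,8,\Spin(7))$. Here $\Sigma$ is spanned by the $e_j\otimes f_j$ with $j\le p$. Elements of $\hat K$ act on $\R^p$ by diagonal sign matrices of determinant one. All these matrices occur in $K$, since $L'$ is transitive on orthonormal $p$-frames. So $K$ and $\hat K$ fix the same vectors in $\R^p\otimes\R^p$. The group $K^0$ is $\SU(2)$, $\SU(3)$, $\SU(2)$ respectively. Its fixed space in $\R^{q-p}$ is spanned by the cross product $f_1\times f_2$, by $0$, and by the triple cross product $f_1\times f_2\times f_3$, respectively. All of $K$ fixes these vectors, while the sign matrices have no common non-zero fixed vector in $\R^p$. So $K$ fixes no non-zero vector in $\R^p\otimes\R^{q-p}$.
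\end{proof}

\section{Quotients that are orbifolds}\label{sec:orbifold}

Lytchak and Thorbergsson \cite{LT} proved the analogue of the next statement with ``isometric'' in place of ``diffeomorphic''. The last paragraph of our proof follows theirs.

\begin{proposition}\label{p:orbifold}
The quotient of a $G$-manifold is an orbifold if and only if all its slice representations are polar.
\end{proposition}

\begin{proof}
The slice theorem and (P1) give one direction. For the other, let $V$ be a slice representation of $H$, and let $\psi\colon(\Sigma/\Pi,0)\to(V/H,0)$ be a germ of a diffeomorphism.

The pullback of $|v|^2$ to $\Sigma$ is smooth, non-negative, and zero at $0$, so it is $O(|x|^2)$. The same holds for $\psi^{-1}$. Thus $\psi$ preserves orders of vanishing at the origin. Taking leading Taylor terms gives a graded isomorphism $\R[V]^H\to\R[\Sigma]^\Pi$. Generators of the invariants embed both quotients as closed subsets of Cartesian spaces, smoothly by \cite{S75}. So this isomorphism is induced by the diffeomorphism $\lim_{t\to0}t^{-1}\psi(t\,\cdot)$. We use the latter to identify the quotients.

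Near a regular point, linear coordinates $x_i$ on $\Sigma$ give smooth invariant functions on an open subset of $V$. Put $g_{ij}=\langle\nabla x_i,\nabla x_j\rangle$, with gradients taken in $V$. If $p_1,\dots,p_n$ are algebraically independent homogeneous invariants, where $n=\dim\Sigma$, then
\[(g_{ij})=(Dp)^{-1}\,\bigl(\langle\nabla p_a,\nabla p_b\rangle\bigr)\,(Dp)^{-\mathsf T},\]
where $Dp$ is the Jacobian matrix on $\Sigma$. So the $g_{ij}$ are rational functions, homogeneous of degree zero. At any point of $\Sigma\otimes\C$ with trivial stabilizer we can choose the $p_a$ with $Dp$ invertible. So poles can occur only along complexified mirrors.

Near a generic real point of a mirror $\{x_1=0\}$, the functions $u=x_1^2,x_2,\dots,x_n$, in orthonormal coordinates, give smooth invariant functions near an orbit in $V$. A non-negative smooth function satisfies $|\nabla u|^2\le Cu$ locally. So $|\nabla x_1|^2=|\nabla u|^2/4u$ is bounded, and so are all the $g_{ij}$. Hence there are no poles, and the $g_{ij}$ are constant.

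The quotient metric on the principal part of $V/H$ is therefore flat. By O'Neill's formula, the normal spaces to the principal orbits form an integrable distribution, with totally geodesic leaves. So for a principal point $v$, the space $(\fh v)^\perp$ is orthogonal to the orbits through its points near $v$, and by linearity through all its points. It meets every orbit, so it is a section.
\end{proof}

\section{Maps of models: rigidity, extension, and division}\label{sec:models}

\begin{lemma}[Rigidity]\label{l:rigid}
Let $(H,V)$ and $(H',V')$ realize the same polar datum. Then $H=H'$, and the identity of $\Sigma$ extends to an equivariant linear isomorphism $V\to V'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}, $H_x=H'_x$ for all $x\in\Sigma$, and we may assume that $V$ and $V'$ induce the same inner product on $\Sigma$. So the identity of $\Sigma$ extends to an equivariant homeomorphism $F\colon V\to V'$. It is smooth on the union of the orbits of regular points.

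At a regular $x$, the derivative $dF$ is the identity on $\Sigma$ and takes $E_s$ to $E'_s$. If $E_s\ne0$, it is the tangent space of the orbit $H_s^0x$. This orbit is a round sphere in a translate of $V_s$, whose radius is the distance from $x$ to $\Sigma^s$. The same holds in $V'$. By Lemma~\ref{l:sphere}, $dF$ is isometric on $E_s$. By (P4), $dF$ is an isometry.

The non-regular orbits form the zero set of a non-zero polynomial, by (P1). So a segment with a regular endpoint meets them in a finite set. It follows that $F$ is $1$-Lipschitz, and likewise $F^{-1}$. An isometry that fixes $0$ is linear.
\end{proof}

Let $p=(p_1,\dots,p_n)$ be homogeneous generators of $\R[V]^{H^0}=\R[\Sigma]^R$, with $n=\dim\Sigma$. By the theory of reflection groups, $J=\det(\nabla p_1,\dots,\nabla p_n)|_\Sigma$ is a product of linear forms, one for each mirror of $R$. By Hadamard's lemma, a smooth function that vanishes on these mirrors is divisible by $J$. The next lemma is a form of a theorem of Michor \cite{Mi}.

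\begin{lemma}[Extension]\label{l:extend}
A $\Pi$-equivariant germ of a diffeomorphism $\tau$ of $(\Sigma,0)$ extends to an $H$-equivariant germ of a diffeomorphism of $(V,0)$.
\end{lemma}

\begin{proof}
By Cramer's rule, $J\tau=\sum D_i\nabla p_i$, where the $D_i$ are smooth and change sign under the reflections of $R$. So the $D_i/J$ are smooth and $R$-invariant. By (P1) they extend to $H^0$-invariant functions $f_i$. Then $\sum f_i\nabla p_i$ is an $H^0$-equivariant extension of $\tau$. It is $H$-equivariant because $V=H^0\Sigma$ and $H=H^0N_H(\Sigma)$. The extension of $\tau^{-1}$ is its inverse.
\end{proof}

\begin{lemma}[Division]\label{l:divide}
Let $U\subset\Sigma$ be a ball about $0$, and let $\sigma\colon U\to V$ be smooth, with $\sigma(x)\in Hx$ for all $x$. Then $\sigma(x)=a(x)x$ for a smooth map $a\colon U\to H/K$.
\end{lemma}

\begin{proof}
For regular $x$ we have $p(\sigma(x))=p(\gamma x)$ for a unique coset $R\gamma\subset\Pi$, which is locally constant in $x$. Each component of the regular set has $0$ in its closure. So for each coset that occurs, $p\circ\gamma$ is the Taylor series of $p\circ\sigma$ at $0$, and only one coset occurs. After multiplying $\sigma$ by an element of $N_H(\Sigma)$, we may assume that $\sigma(x)\in H^0x$.

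For regular $x$, write $\sigma(x)=hx$ with $h\in H^0$, and put $\iota(x)=h|_\Sigma\in\operatorname{Hom}(\Sigma,V)$. This is independent of the choice of $h$, and
\[\iota(x)\nabla p_i(x)=\nabla p_i(\sigma(x)).\]
By Cramer's rule, $J\iota$ extends smoothly to $U$. Since $\iota$ is bounded, the extension vanishes on the mirrors of $R$. Hence $\iota$ extends smoothly. Its values lie in the $H$-orbit of the inclusion $\Sigma\to V$, which is a closed submanifold isomorphic to $H/K$.
\end{proof}

\section{The invariants}\label{sec:invariants}

For a polar datum $d$ with realization $(H,V)$, put $Y_d=G\times_HV$ and $\sigma_d(x)=[1,x]$. Then $Y_d$ is a $G$-manifold over $\Sigma/\Pi$, and $\sigma_d$ is a lift.

Isomorphisms $P_d\to P_{d'}$ over an invariant open set are the maps $(x,w)\mapsto(x,wa(x))$, where $a$ is a continuous map to $W$ with
\begin{equation}\label{e:a}
a(\gamma x)=\rho(\gamma)a(x)\rho'(\gamma)^{-1}\qquad\text{and}\qquad d|_x=a(x)\cdot d'|_x.
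\end{equation}
Indeed, preserving the decorations gives $H_s=a(x)H'_sa(x)^{-1}$ at generic points of $\Sigma^s$, and hence on all of $\Sigma^s$. The converse follows from Lemma~\ref{l:basic}(1).

\begin{proof}[Proof of Lemma~\ref{l:invariants}]
Fix a chart $\varphi$. By Proposition~\ref{p:orbifold} and the slice theorem, $M$ is isomorphic near $\pi^{-1}(\varphi(0))$ to some $Y_d$. This gives a second chart, and there is a transition $\tau$ between the two centres. Identify the two spaces $\Sigma$ by $d\tau_0$. Then $\tau$ is $\Pi$-equivariant, and Lemma~\ref{l:extend} lifts it to $Y_d$. So we may assume that $M=Y_d$ over a neighbourhood of $0$ in the given chart.

Now $\sigma_d$ is a lift. Any other lift has the form $[g(x),\sigma'(x)]$ near $0$, with $g$ and $\sigma'$ smooth and $\sigma'(x)\in Hx$. By Lemma~\ref{l:divide}, it equals $a(x)\sigma_d(x)$ for a smooth map $a$ to $G/K$. At regular points, $a(x)$ is unique and lies in the closed submanifold $(G/K)^K=W$. By density, the same holds for the map $a$. Every point in the domain of a chart is the centre of a smaller chart, so the first assertion follows.

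The lift $\sigma_d$ identifies $P_M$ with $P_d$ near $0$. By \eqref{e:a}, the $W$-orbit of $d$ is determined by $P_M$, and we define $\lambda_M(0)$ to be this orbit. This is a polar labelling, because $P_d$ near $x$ is a translate of $P_{d|_x}$ near $0$.
\end{proof}

A map $a$ as in \eqref{e:a} induces the map
\[f_a\colon Y_d\to Y_{d'},\qquad g\sigma_d(x)\mapsto g\,a(x)\sigma_{d'}(x).\]
It is well defined by \eqref{e:a}. It is a homeomorphism because $G/K\times\Sigma\to Y_d$ is a proper surjection. Thus an isomorphism $P_M\to P_{M'}$ induces a homeomorphism $M\to M'$ over $Q$, which in turn determines it. We call such homeomorphisms \textbf{regular}. A family of them is regular if the local maps $a$ are jointly continuous. Diffeomorphisms over $Q$ take lifts to lifts, so they are regular.

We call $f_a$ \textbf{linear} if $a$ is constant. By Lemma~\ref{l:rigid}, it is then an isomorphism of the vector bundles $Y_d\to G/H$ and $Y_{d'}\to G/H'$. Conversely, a vector bundle isomorphism over $\Sigma/\Pi$ is regular and commutes with scalars, so it is linear in this sense.

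The linear automorphisms of $Y_d$ are parametrized by the stabilizer $A_d\subset W$ of $d$, and they depend smoothly on the parameter. To see this, let $n\in N_G(K)$ represent $w\in A_d$. Then $f_w[g,v]=[gn,\ell_nv]$, where the linear map $\ell_n$ satisfies $\ell_n(hx)=n^{-1}hn\,x$. Evaluating on a basis of $V$ shows that $\ell_n$ is smooth in $n$.

\begin{proof}[Proof of Proposition~\ref{p:homotopy}]
In each chart a closed chamber maps homeomorphically to an open subset of $Q$, and transitions that match chambers are unique. So a $\lambda$-bundle restricts to an ordinary decorated principal bundle on $Q$.

Use local models whose wall groups are the $H_F$. By Lemma~\ref{l:basic}(2), an element of $A_F$ commutes with $\rho(s)$, where $s$ is the reflection in $F$. So restriction to the chamber identifies the solutions of \eqref{e:a} with the continuous maps to $W$ that send each $F$ into $A_F$. Hence $H^1(Q;\lambda)$ is the first \v Cech cohomology of the sheaf of such maps.

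A map to Milnor's $BW$ amounts to a countable partition of unity $(t_i)$ and a cocycle on the sets $\{t_i>0\}$. It sends $F$ into $BA_F$ exactly when the cocycle is $A_F$-valued on $F$. The usual proof that homotopy classes of maps correspond to cohomology classes \cite[Chapter 4]{Hu} uses only products of transition functions, changes of the partition of unity, and reparametrizations of time. All of these preserve the conditions on the facets.
\end{proof}

\section{Classification modulo smoothing}\label{sec:modulo}

\begin{proposition}\label{p:smoothing}
Let $M$ and $M'$ be $G$-manifolds over an orbifold $Q$. Every homeomorphism $f\colon M\to M'$ over $Q$ is homotopic, through homeomorphisms over $Q$, to a diffeomorphism. If $f$ is regular, the homotopy can be chosen regular.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:top}, assuming Proposition~\ref{p:smoothing}]
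Theorem~\ref{t:main}(1) holds because equivariant diffeomorphisms take lifts to lifts. For Theorem~\ref{t:main}(2), identify the quotients by $\psi$. An isomorphism $P_M\to P_{M'}$ gives a homeomorphism over $Q$, and the proposition gives a diffeomorphism. Theorem~\ref{t:top}(1) is immediate from the proposition.

For Theorem~\ref{t:main}(3), let $P$ represent $c$. Choose a countable open cover $(U_j)$ of $Q$ and compact sets $D_j\subset U_j$ whose interiors cover $Q$. Choose them so that there are $G$-manifolds $Y_j$ over $U_j$, open in models, with isomorphisms $\theta_j\colon P_{Y_j}\to P|_{U_j}$.

Suppose that we have a $G$-manifold $M$ over an open set $N\supset D_1\cup\dots\cup D_{j-1}$ and an isomorphism $\theta\colon P_M\to P|_N$. Over $N\cap U_j$, the proposition gives a homotopy $\Phi^t$ of bundle isomorphisms, with $\Phi^0=\theta_j^{-1}\theta$ and with $\Phi^1$ induced by a diffeomorphism $f^1$. Choose a continuous $\beta\colon Q\to[0,1]$ that is supported in $N$ and equals $1$ on an open set $N'\supset D_1\cup\dots\cup D_{j-1}$.

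Glue $M|_{N'}$ to $Y_j$ by $f^1$. The result is a $G$-manifold over $N'\cup U_j$. The isomorphism $\theta\circ(\Phi^\beta)^{-1}$ equals $\theta_j$ where $\beta=0$, so it extends over $U_j$. Over $N'\cap U_j$ it agrees with $\theta$ under the gluing. So the bundle of the new manifold is isomorphic to $P$. Nothing has changed near $D_1\cup\dots\cup D_{j-1}$, so the construction stabilizes locally and gives the required manifold.

The same induction, with homeomorphisms to $X$ in place of isomorphisms to $P$, proves Theorem~\ref{t:top}(2).
\end{proof}

\section{Homeomorphisms of models deform to linear maps}\label{sec:linear}

\begin{proposition}\label{p:linear}
Let $d$ and $d'$ be polar data on $(\Sigma,\Pi)$, and let $B$ be a closed ball. Let $f_b\colon Y_d\to Y_{d'}$, for $b\in B$, be a continuous family of homeomorphisms over a neighbourhood of $0$ in $\Sigma/\Pi$. Over a smaller neighbourhood there is a homotopy $f_b^t$ of such families, such that $f_b^0=f_b$, each $f_b^1$ is linear, and $f_b^t=f_b$ whenever $f_b$ is linear. If the family is regular, the homotopy can be chosen regular.
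\end{proposition}

\begin{proof}
If $f_b=f_{a_b}$ is a regular family, replace $a_b(x)$ by $a_b((1-t)x)$. The conditions \eqref{e:a} persist.

The general case takes four steps. Each deformation below is stationary on linear maps, and it consists of homeomorphisms by Remark~\ref{r:homeo}. We give $V$ and $V'$ inner products that agree on $\Sigma$.

\emph{Step 1: reduction to slices.}
Fix $b_0$, and use $f_{b_0}[1,0]$ as base point to write $Y_{d'}=G\times_HV'$, with the same $H$ as in $Y_d=G\times_HV$. The component of the base point in $(G/H)^H$ is an orbit of the centralizer of $H$. So $f_b[1,0]=[z_b,0]$, where $z_b$ centralizes $H$ and is continuous in $b$. For small $v$ we can write uniquely
\[f_b[1,v]=[\exp(\xi_b(v))z_b,\ F_b(v)],\]
with $\xi_b(v)$ small in an $H$-invariant complement of $\fh$. Both $\xi_b$ and $F_b$ are $H$-equivariant. Scale $\xi_b$ to zero. It remains to deform the $H$-equivariant homeomorphisms $F_b\colon V\to V'$ over $\Sigma/\Pi$ to linear maps. We now suppress $b$.

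\emph{Step 2: passing to $L=H^0$.}
Since $F$ preserves dimensions of orbits, $V$ and $V'$ have the same group $R$. So $F$ induces a homeomorphism near $0$ of the chamber $C=\Sigma/R$, which preserves the orbits of $\Gamma=\Pi/R$. Where $\Gamma$ acts freely, this homeomorphism is locally given by an element of $\Gamma$. By injectivity, that element cannot change across a generic point of a mirror of $\Gamma$. The other non-free points of the interior of $C$ have codimension at least two. So the element is constant, and it is independent of $b$. After changing the identification of $\Sigma$ with the section of $V'$, we may assume that $F$ covers the identity of $\Sigma/R$.

\emph{Step 3: separating the summands.}
Decompose $V$ and $V'$ as in (P3), write $F=(F_0,\dots,F_r)$, and work on the set $\max|v_i|\le\varepsilon$. The $L$-orbit of $F_i(v)$ depends only on $v_i$. So
\[F_i^t(v)=F_i\bigl(v_i+(1-t)(v-v_i)\bigr)\]
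is a homotopy over $\Sigma/R$. It is $H$-equivariant, because $H$ permutes the summands of $V$ and of $V'$ in the same way. It ends in a product of $L$-equivariant homeomorphisms $F_i\colon V_i\to V_i'$, where $F_0$ is the identity. We will deform each remaining $F_i$ by a rule that is invariant under isomorphisms of $(L,V_i,V_i',F_i)$. The product then stays $H$-equivariant.

\emph{Step 4: one summand.}
Let $V$ and $V'$ now be irreducible representations of $L$. Write $x\mapsto x'$ for the identification of $\Sigma$ with a section of $V'$. Moving this section by $L$, we arrange that $F_{b_0}(x_0)=x_0'$ for one interior point $x_0$ of $C$. Then both sections have the same pointwise stabilizer, which we call $K$ in this step. On the interior of $C$,
\[F(x)=a(x)x',\]
where $a$ is continuous with values in the identity component of the compact group $W_L=N_L(K)/K$.

Let $L_s$ and $L'_s$ be the wall groups of $V$ and $V'$. Call a wall $s$ of $C$ \emph{thick} if $N_{L'_s}(K)/K$ is infinite. Let $C_1$ be the complement in $C$ of the thick walls.

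For $y\in C_1$, the stabilizer of $y'$ in $W_L$ is finite. Indeed, by (P2) and (P4) its Lie algebra is $\bigoplus(\fl'_s/\fk)^K$, summed over the reflections in $R_y$, and each of these reflections is conjugate to the reflection in a wall through $y$. So the cluster set of $a$ at $y$ lies in the finite set $\{w\mid wy'=F(y)\}$. The cluster set is also connected. Therefore $a$ extends continuously to $C_1$, jointly in $b$.

We claim that
\begin{equation}\label{e:wall}
L_s=a(x)L_s'a(x)^{-1}
\end{equation}
for all $x\in C_1$ if $s$ is thick, and for all $x\in C_1\cap\Sigma^s$ otherwise. In the second case this holds at generic points of the wall, because $F$ preserves stabilizers, and hence on the whole wall. In the first case, let $w\in W_L^0$ be a cluster value of $a$ at a generic point of the wall. Then $L_s=wL_s'w^{-1}$, and $W_L^0$ normalizes $L'_s$ by Lemma~\ref{l:normal}. This proves the claim.

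Let $\omega$ be the sum of the unit vectors on the edges of $C$ opposite to the thick walls, rescaled to length $\varepsilon$. If there are no thick walls, let $\omega=0$. Put $x^t=(1-t)x+t\omega$. For $t>0$ the point $x^t$ lies in $C_1$, and it lies on every non-thick wall that contains $x$. So by \eqref{e:wall} the formula
\[F^t(hx)=h\,a(x^t)\,x'\qquad(h\in L,\ x\in C,\ t>0)\]
is well defined. It extends continuously by $F^0=F$, since $|a(x^t)x'-F(x^t)|=|x-x^t|$.

The element $a(\omega)$ conjugates $L'_s$ to $L_s$ for every wall. So it carries the datum of $V'$ to that of $V$, and $F^1$ is linear by Lemma~\ref{l:rigid}. If $F$ is linear, then $a$ is constant and $F^t=F$.

Finally, the rule involves no choices. For regular $v$ and $t<1$, the point $v^t$ is formed in the chamber that contains $v$. Then $F^t(v)$ is the point corresponding to $v$ in the chamber of $V'$ that contains $F(v^t)$.
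\end{proof}

\section{Smoothing}\label{sec:smoothing}

Let $Q_k\subset Q$ be the closed set of points whose local group has a fixed space of dimension at most $k$. Fix a homeomorphism $f\colon M\to M'$ over $Q$.

Consider a chart centred at a point of $Q_k\setminus Q_{k-1}$. By Proposition~\ref{p:linear}, $M$ and $M'$ have isomorphic models there. Splitting off $\Sigma^\Pi$, we identify both, over a small neighbourhood $O$, with an open subset of $B\times Y$. Here $B$ is an open ball in $\Sigma^\Pi$, and $Y=Y_d$ is a model for the orthogonal complement of $\Sigma^\Pi$. We have $O\cap Q_k=B\times\{0\}$, and $f$ becomes a family $(f_b)_{b\in B}$.

\begin{lemma}\label{l:step}
Let $D\subset B$ be compact and $Z\subset Q_k$ closed, and suppose that $f$ is a diffeomorphism over a neighbourhood of $Z$. Then a homotopy supported over a compact subset of $O$ makes $f$ a diffeomorphism over a neighbourhood of $Z\cup D$. If $f$ is regular, the homotopy can be chosen regular.
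\end{lemma}

\begin{proof}
Choose a closed ball $B_1\subset B$ with $D$ in its interior, and put $Z_1=Z\cap B_1$.

Let $\mu_t$ be scalar multiplication in the vector bundle $B\times Y\to B\times G/H$. The map $f$ preserves the zero section. So where $f$ is smooth, the family $f_{(t)}=\mu_t^{-1}f\mu_t$ extends smoothly to $t=0$, and $f_{(0)}$ is linear for each $b$. Choose a smooth $\beta\colon Q\to[0,1]$ that equals $1$ near $Z_1$. Take its support to be compact and inside a product neighbourhood of $Z_1$ in $O$ over which $f$ is a diffeomorphism. Deform $f$ to
\[m\longmapsto f_{(1-\beta(\pi(m)))}(m).\]
This map is still a diffeomorphism over that neighbourhood, because the same formula for $f^{-1}$ gives its inverse. Now $f_b$ is linear, over a fixed small neighbourhood of $0$, for all $b$ near $Z_1$.

Apply Proposition~\ref{p:linear} to $(f_b)_{b\in B_1}$ over this small neighbourhood. We reach a family $f_{w(b)}$, where $w\colon B_1\to A_d$ is continuous, and is smooth near $Z_1$. Continue with a homotopy from $w$ to a smooth map that is stationary near $Z_1$. The combined homotopy $g^t$ is stationary for $b$ near $Z_1$, and $g^1$ is a diffeomorphism.

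Choose $\beta'\colon Q\to[0,1]$ equal to $1$ near $D$, with compact support in the interior of the set over which $g^t$ is defined. Then $m\mapsto g^{t\beta'(\pi(m))}(m)$ is the required homotopy. All the steps preserve regularity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:smoothing}]
Suppose inductively that $f$ is a diffeomorphism over a neighbourhood of $Q_{k-1}$. Choose a closed neighbourhood $Z_0$ of $Q_{k-1}$ in $Q_k$ near which this holds. Cover the closure of $Q_k\setminus Z_0$ by compact sets $D_j$ as in Lemma~\ref{l:step}, whose neighbourhoods $O_j$ form a locally finite family in $Q$. Apply the lemma successively, with $D=D_j$ and $Z=Z_0\cup D_1\cup\dots\cup D_{j-1}$. By local finiteness the homotopies concatenate. The result is a diffeomorphism over a neighbourhood of $Q_k$. The induction ends at $k=\dim Q$.
\end{proof}

\section{Failure in cohomogeneity three}\label{sec:counter}

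Let $G=\SO(3)\times\{\pm1\}$ act on $V=\R^3\oplus\R^3$ by $(g,\epsilon)(u,v)=(gu,\epsilon gv)$. The principal stabilizer is trivial, so the cohomogeneity is three. Let $S^6=V\cup\{\infty\}$ and $Q=S^6/G$.

\begin{proposition}\label{p:counter}
There are infinitely many closed $G$-manifolds over $Q$ that are all homeomorphic over $Q$, and no two of which are diffeomorphic over $Q$.
\end{proposition}

\begin{proof}
Let $S\subset V$ be the unit sphere. Let $\mathcal G$ be the group of equivariant orbit-preserving diffeomorphisms of $S$, modulo smooth isotopy through such maps. We first construct an element of infinite order in $\mathcal G$.

The points $p(\theta)=(\sin\theta\,e_1,\cos\theta\,e_1)$, for $0<\theta<\pi/2$, have as stabilizer the group $\SO(2)$ of rotations about $e_1$. Take a small tube $G\times_{\SO(2)}(\R\times\C)$ about the orbit of $p(\pi/4)$ in $S$, with the $\R$-axis along this arc, and disjoint from $\{u\perp v\}$. Choose a smooth $a\colon\R\times[0,\infty)\to\SO(3)$ such that
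\begin{itemize}
\item $a=1$ outside a compact set;
\item $a(x,r)=a(x,0)\in\SO(2)$ for small $r$;
\item the loop $a(\cdot,0)$ has degree $2$ in $\SO(2)$.
\end{itemize}
This is possible because $\pi_1(\SO(3))=\Z/2$. Put $f[g,x,r]=[g\,a(x,r),x,r]$ for $r\ge0$. Near the axis this reads $f[g,x,z]=[g,x,a(x,0)z]$. So $f$ is smooth, and it extends by the identity to an equivariant orbit-preserving diffeomorphism of $S$.

Suppose that $F_t$ is an isotopy in this class from the identity to $f^k$. Let $0\le\theta\le\pi/2$. The orbit of $p(\theta)$ contains only finitely many $\SO(2)$-fixed points, so $F_t$ fixes $p(\theta)$. The non-trivial $\SO(2)$-summand of the normal space to this orbit is
\[\{(-\cos\theta\,w,\ \sin\theta\,w)\mid w\perp e_1\}\cong\C.\]
The derivative of $F_t$ induces on it multiplication by some $z(\theta,t)\in\C^\times$. The stabilizer of $p(0)$ contains an element that acts on this plane as a reflection, so $z(0,t)$ is real. Also $z(\theta,0)=1$, and the loop $z(\cdot,1)$ has degree $\pm2k$. Hence the loop $z(\pi/2,\cdot)$ has degree $\pm2k$.

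Next let $q(\theta)=(\sin\theta\,e_1,\cos\theta\,e_2)$. These points are fixed by the element of $G$ with $\epsilon=-1$ and with $g$ the half-turn about $e_1$. The fixed space of this element is $\R e_1\oplus e_1^\perp$. So for $\theta<\pi/2$ the second component of $F_t(q(\theta))$ is $\cos\theta\,\zeta(\theta,t)e_2$, with $\zeta(\theta,t)$ a unit complex number. Differentiating at $q(\pi/2)=p(\pi/2)$ shows that $\zeta$ extends continuously, with $\zeta(\pi/2,t)=z(\pi/2,t)$. We have $\zeta=1$ for $t=0$ and for $t=1$. We also have $\zeta=1$ for $\theta=0$, since $q(0)$ lies in the orbit of $p(0)$. So the loop $z(\pi/2,\cdot)$ has degree zero, and $k=0$.

Let $M_k$ be obtained by gluing two copies of $V$ by $rp\mapsto r^{-1}f^k(p)$, for $p\in S$ and $r>0$. It is a closed $G$-manifold over $Q$. The identity of the first copy extends to a homeomorphism $M_k\to M_l$ over $Q$.

A diffeomorphism $M_k\to M_l$ over $Q$ gives equivariant orbit-preserving diffeomorphisms $g_1,g_2$ of $V$ with $g_2f^k=f^lg_1$ on $S$. By rescaling, each $g_i$ is isotopic through such maps to its derivative at $0$. That derivative is one of the four maps $(u,v)\mapsto(\pm u,\pm v)$. So for given $l$ there are at most sixteen possibilities for $[f^k]\in\mathcal G$. Since $[f]$ has infinite order, the $M_k$ fall into infinitely many classes.
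\end{proof}

\section{Relations with the literature}\label{sec:lit}

\begin{remark}
For locally standard torus actions, Theorem~\ref{t:main} is due to Karshon and Kuroki \cite{KK}. Wiemeler \cite{Wi} had proved uniqueness for those actions that admit a section. Haefliger and Salem \cite{HS} classified torus actions that are locally isomorphic to a given one by degree two cohomology. Caramello and T\"oben \cite{CT} attach an orbifold Euler class to a torus action with polar slices, and use it to decide whether a polar metric exists. Actions of $\Sp(1)^n$ over simple polytopes were studied by Hopkinson \cite{Ho}.
\end{remark}

\begin{remark}
Suppose that $G$ is compact and that all local groups of $Q$ have order at most two, each generated by a reflection. Then Theorem~\ref{t:main} is the classification of special $G$-manifolds by J\"anich \cite{Ja} and Hsiang and Hsiang \cite{HH}. Theorem~\ref{t:top} is then due to Bredon \cite[Chapter VI, \S6]{Br}.
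\end{remark}

\begin{remark}
Grove and Ziller \cite{GZ} reconstruct a Coxeter polar manifold from the stabilizers along a chamber. In the setting of Proposition~\ref{p:homotopy}, their manifolds correspond to the constant map. We assume neither a polar metric nor a global chamber. Uniqueness statements for polar representations that are close to Lemma~\ref{l:rigid} appear in \cite{GZ} and in Gozzi's note \cite{Go}. Lemma~\ref{l:normal} is related to the study of polar representations with trivial principal stabilizer in \cite[Lemma 2.3]{GL}.
\end{remark}

\begin{remark}
We do not classify actions with non-polar slices. Davis \cite{D78} describes arbitrary smooth actions of compact groups by systems of fibre bundles over all the blown-up strata, and Schwarz \cite{S80} proves the covering homotopy theorem for them. Proposition~\ref{p:counter} shows that such descriptions cannot be reduced to the smooth quotient and the topological type of the quotient map. Our example is modelled on Davis's $\SO(3)$-actions on Milnor's exotic spheres \cite{D82}, which have cohomogeneity four. Theorem~\ref{t:top} is similar in spirit to the equivariant Oka principles of \cite{KLS}.
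\end{remark}

\end{document}
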